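# Does square-root scaling make Brownian motion necessary?

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves a converse to the limit theorem behind the power variation tests for Brownian motion. For an arbitrary square-integrable semimartingale, if the ratio of power variations at two frequencies tends to its Brownian value, then the rescaled price paths are asymptotically Brownian, conditionally on the past. Nothing is assumed about the form of the jumps, the volatility or the clock. The result is quantitative. An observed activity index $\beta$ forces an average squared distance to Brownian motion of order at most $(2-\beta)\log\frac1{2-\beta}$, and truncated stable processes attain this order. We also obtain a test for the Brownian nature of the price whose level holds in finite samples, uniformly over all semimartingales of bounded norm.

## 1. Introduction

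Absence of arbitrage requires a price to be a semimartingale, but it does not require a Brownian motion to appear in the model. Aït-Sahalia and Jacod [1] asked whether high-frequency data do. Their main tool is the sum of the $p$th absolute powers of the returns, with $p\in(1,2)$. When a Brownian component is present, returns scale like the square root of the sampling interval, so doubling the frequency multiplies this sum by about $2^{1-p/2}$. For the pure jump models they consider, the factor is different. The stock returns they examine approach the Brownian value at frequencies where microstructure noise is small.

Other tests have since been built on truncated variations [3], activity signatures [17], counts of small returns [12], the distribution of devolatilized returns [18] and characteristic functions [13]. Each starts from a class of Itô semimartingales with restricted jumps and volatility, and derives the limit of a statistic with and without a Brownian part. Such a test can show that Brownian motion does better than the rivals in the class. It leaves open whether the same scaling could come from some other arbitrage-free mechanism, such as a multifractal clock, or jumps whose intensity depends on the path and on the scale.

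To call Brownian motion *necessary*, one needs the reverse implication: every semimartingale with the observed scaling must be Brownian. This cannot literally mean that the continuous martingale part is nonzero. Some pure jump processes have the same scaling (Remark 1), and uniform tests between pure jump processes and diffusions require restrictions even in the Lévy case [16]. What can be asked is whether, at the frequencies observed, the conditional law of the price path must be close to that of a Brownian motion with constant volatility.

We show that it must. There are three results.

- The ratio of [1] converges to $2^{1-p/2}$ along dyadic frequencies exactly when the rescaled paths become Brownian and the power variation diverges polynomially (Theorem 1).
- Suppose the normalized power variation at the finest frequency is a fixed fraction of the size of the process. Then the price is $\varepsilon$-close to Brownian motion at all but $O(\varepsilon^{-1}\log\varepsilon^{-1})$ dyadic frequencies, whatever the sample size and the model (Theorem 2). This order is optimal, logarithm included (Theorem 3).
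- The distance to Brownian motion at a given frequency has an upper confidence bound, computed from realized variances and valid in finite samples (Theorem 4).

The proofs combine a monotonicity property of realized variances with a quantitative form of Lévy's characterization of Brownian motion. The first ingredient uses a known principle: a bounded monotone quantity is almost flat at most scales, and flatness forces structure. This principle underlies quantitative differentiation [5], Hochman's inverse theorem for entropy [9], and the prediction of arbitrary bounded sequences at a random horizon by Drucker [6] and by Qiao and Valiant [15], whose argument is the closest to ours. The second ingredient uses truncation and Skorokhod embedding, as in the classical martingale invariance principle [8]. Its new feature is that the error is quadratic in the fluctuation of realized volatility, with no Lindeberg condition. Wasserstein bounds in the special case of Lévy processes can be found in [7, 14].

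Section 2 introduces the model. The converse theorems are stated in Section 3, and the test in Section 4. All proofs are in Section 5.

## 2. The model

The log-price $X$ is a real càdlàg process on $[0,1]$, defined on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions. We write $|A|_I$ for the total variation of a process $A$ on an interval $I$, and $|A|=|A|_{[0,1]}$. One assumption is in force throughout.

**Assumption 1.** We have $X=X_0+M+A$, where $M$ is a martingale, $A$ is càdlàg and adapted, $M_0=A_0=0$, and
$$R^2:=\mathbb E(M_1^2)+\mathbb E(|A|^2)\in(0,\infty).$$

This is only an integrability condition. It holds for nonconstant models of [1] after the localization performed there, and for any nonconstant semimartingale after an equivalent change of measure [4, VII.58]. The characteristics of $X$ need not be absolutely continuous. The filtration may contain any information that is hidden from the statistician.

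We fix $p\in(1,2)$ and set
$$\kappa=1-p/2,\qquad \nu=\kappa\wedge\tfrac14 .$$
Positive constants depending only on $p$ are denoted by $c$ and $C$, and may change from line to line. The letter $W$ denotes a standard Brownian motion, $\mu_p=\mathbb E|W_1|^p$, and $\|\cdot\|$ is the supremum norm on $[0,1]$.

## 3. The converse theorems

### 3.1. The distance to Brownian motion

Let $\mathcal D_k$ be the partition of $(0,1]$ into intervals of length $2^{-k}$. For $I=(s,s+|I|]$, let $\Delta_IX$ be the return over $I$, let $\mathbb E_I$ be conditional expectation given $\mathcal F_s$, and let
$$X^I_t=|I|^{-1/2}\,(X_{s+t|I|}-X_s),\qquad t\in[0,1],$$
be the rescaled path. With $\psi(x)=x^2\wedge x^p$, we define
$$d_I=\inf_{\sigma>0}\ \inf\ \mathbb E\,\psi\big(\|Y/\sigma-W\|\big). \tag{1}$$
The inner infimum is over all couplings of a Brownian motion $W$ with a process $Y$ whose law is the conditional law of $X^I$ given $\mathcal F_s$.

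Thus $d_I$ is an $\mathcal F_s$-measurable squared distance of Wasserstein type on path space. It is small only if the return over $I$ is nearly Gaussian, the path has no sizeable jump, and the volatility is nearly constant and known at time $s$. It is scale-free, so a process does not become Brownian by being small. Letting $\sigma\to\infty$ gives $d_I\le\mathbb E\|W\|^2\le4$.

We average over time, weighting each interval by its expected contribution to the power variation:
$$w_I=\mathbb E_I|X^I_1|^p,\qquad \widetilde P_k=\sum_{I\in\mathcal D_k}|I|\,w_I,\qquad D_k=\frac1{\widetilde P_k}\sum_{I\in\mathcal D_k}|I|\,w_I\,d_I . \tag{2}$$
If $\widetilde P_k=0$, we set $D_k=1$. The variable $D_k$ is the squared distance to Brownian motion at frequency $2^k$, along the realized path. It depends on the unknown model.

### 3.2. The building blocks

The observable quantities are the power variation, its normalized version, and the ratio at two frequencies:
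$$B_k=\sum_{I\in\mathcal D_k}|\Delta_IX|^p,\qquad P_k=2^{-\kappa k}B_k,\qquad S_k=\frac{B_{k+1}}{B_k},$$
with $S_k=0$ if $B_k=0$. Up to truncation, $S_k$ is the statistic of [1]. We also set
$$\Omega^p=\Big\{\liminf_k k^{-1}\log B_k>0\Big\},\qquad \delta=\limsup_k\big(-k^{-1}\log_2P_k\big).$$
The variable $\delta$ measures the departure from square-root scaling, and it is almost surely nonnegative. If the path has activity index $\beta$, in the sense that $B_k=2^{k(1-p/\beta+o(1))}$, then $\delta=p(1/\beta-1/2)$. In that case $\Omega^p$ means that $\beta>p$.

Finally, let $g(0)=0$, $g(x)=x\log(e/x)$ for $0<x\le1$, and $g(x)=1$ for $x>1$.

### 3.3. The converse of the law of large numbers

**Theorem 1.** *The following statements hold almost surely.*

(a) $\{S_k\to2^{1-p/2}\}=\{D_k\to0\}\cap\Omega^p$.

(b) *On $\Omega^p$ we have* $\ |2^{-\kappa}S_k-1|\le C\sqrt{D_k}+o(1)$.

(c) *Let $\overline D=\limsup_K K^{-1}\sum_{k<K}D_k$. Then*
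$$\overline D\le C\,g(\delta),\qquad\text{and on }\Omega^p\text{ also}\qquad \overline D\ge c\,\delta^2 .$$

Part (a) says that no semimartingale can produce the Brownian value of the statistic without being locally Brownian. Part (c) shows that this conclusion is stable. In particular, on $\Omega^p$, the activity index equals $2$ if and only if the price is asymptotically Brownian along a set of dyadic frequencies of density one.

**Remark 1.** The conclusion cannot be strengthened to the existence of a continuous martingale part. Consider the symmetric pure jump Lévy process with Lévy density $|x|^{-3}(\log|x|)^{-2}$ on $|x|\le1/2$. Its truncated second moment is slowly varying, so its suitably rescaled paths converge to Brownian motion, together with their $p$th moments. Hence $D_k\to0$ and $S_k\to2^{1-p/2}$.

The semimartingale property cannot be dropped either. A deterministic function equal to a typical Brownian path has the same limit for $S_k$, although all its conditional laws are point masses.

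**Remark 2.** Truncating the returns at a level $u\ge2^{-\rho k}$ with $\rho<1/2$, as in [1], changes $B_k$ by at most $u^{p-2}\sum_I(\Delta_IX)^2$. This is negligible when $\delta=0$.

### 3.4. A finite number of observations

We now observe $n=2^K$ returns, with $K\ge1$. The next bound involves the data only through the single number $P_K$.

**Theorem 2.** *Let $\alpha\in(0,1)$ and $\Lambda=1\vee\log_2\big(R^p/(\alpha P_K)\big)$. With probability at least $1-\alpha$,*
$$\frac1K\sum_{k<K}D_k\le C\,g(\Lambda/K), \tag{3}$$
*and, simultaneously for all $\varepsilon\in(0,1]$,*
$$\#\{k<K:\ D_k>\varepsilon\}\le C\,\Lambda\,\varepsilon^{-1}\log(e/\varepsilon). \tag{4}$$

**Remark 3.** Let $\xi_1,\dots,\xi_n$ be any martingale differences with $\mathbb E\xi_i^2\le1$, and take $X_t=n^{-1/2}\sum_{i\le nt}\xi_i$. Then $R\le1$ and $P_K=n^{-1}\sum_i|\xi_i|^p$. If this sample moment is bounded away from $0$, then (4) is a conditional invariance principle for all but boundedly many dyadic block lengths. It requires neither a Lindeberg condition nor convergence of the conditional variances.

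The upper bounds above are sharp.

**Theorem 3.** *Let $\beta<2$ be close enough to $2$, depending on $p$. Let $X$ be the symmetric pure jump Lévy process with Lévy density $(2-\beta)|x|^{-1-\beta}1_{\{|x|\le1\}}$, in its own filtration. Then $R^2=2$, $\delta=p(1/\beta-1/2)$ almost surely, and*
$$D_k\ge c\,g(2-\beta)\qquad\text{for all }k\ge0 .$$
*If $\beta=2-1/K$, then $\mathbb P(P_K\ge c)\to1$ as $K\to\infty$.*

With $\beta=2-1/K$ and $\alpha$ fixed, $\Lambda$ stays bounded with high probability, while all $K$ frequencies have $D_k\ge cg(1/K)$. So neither (3) nor (4) can be improved, and the same is true of the upper bound in Theorem 1(c). Among all semimartingales with a given activity index near $2$, the truncated stable process is, up to a constant, the farthest from Brownian motion.

## 4. A test that requires no model

Theorem 2 does not say which frequencies are Brownian, but the data can identify them. For $I\in\mathcal D_k$ with $k\le K$, define the realized volatility on $I$ and its power variation by
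$$a_I=\Big(\frac1{|I|}\sum_{J\in\mathcal D_K,\,J\subset I}(\Delta_JX)^2\Big)^{1/2},\qquad V_k=V_k^K=\sum_{I\in\mathcal D_k}|I|\,a_I^p .$$
Statistics of this form estimate volatility functionals in [10]. By concavity, every data set satisfies
$$V_0\ge V_1\ge\dots\ge V_K=P_K. \tag{5}$$
We show that the price is Brownian wherever this sequence is flat. For $1\le m\le k\le K-m$, let
$$U=C_0\Big(1-\frac{V_{k+m}}{V_{k-m}}+2^{-\nu m}+\frac{2^{-\kappa k}R_0^p}{\alpha\,V_{k-m}}\Big),$$
with $U=\infty$ if $V_{k-m}=0$.

Let $\sigma_t^2$ be the density of the absolutely continuous part of $\langle X^c\rangle$, and let $\Omega^W=\{\int_0^1\sigma_t^2\,dt>0\}$. For Itô semimartingales this is the hypothesis "Brownian motion is present" of [1].

**Theorem 4.** *There is a constant $C_0$, depending only on $p$, with the following properties.*

(a) *For all $\alpha\in(0,1)$, all $K,k,m$ as above, and every model with $R\le R_0$, we have $\mathbb P(D_k\le U)\ge1-\alpha$.*

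(b) *If $m$, $k-m$ and $K-k-m$ tend to infinity, with $\alpha$ and $R_0$ fixed, then $U\to0$ in probability on $\Omega^W$.*

For a tolerance $\varepsilon>0$, we test the null hypothesis $\{D_k>\varepsilon\}$, that the price is not Brownian at frequency $2^k$, with the critical region $\{U\le\varepsilon\}$. The probability of a false rejection is at most $\alpha$ for every sample size. The asymptotic power on $\Omega^W$ equals $1$, whatever the jumps and the volatility. By Theorem 1(b), the null eventually contains every path in $\Omega^p$ for which $S_k$ has a limit other than $2^{1-p/2}$, provided $\varepsilon$ is small enough.

**Remark 4.** Suppose each price is observed with an error of absolute value at most $\bar e$. The errors may be dependent, endogenous or due to rounding. Since $V_j^{1/p}$ is a seminorm of the data, it changes by at most $2\bar e\sqrt n$. Substituting the least favorable values in $U$ preserves (a).

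**Remark 5.** The constant $C_0$ can be read off the proof, but it has not been optimized. We make no claim about the numerical performance of the test.

## 5. Technical results

We use repeatedly the inequality $\psi(x+y)\le4\psi(x)+4\psi(y)$, the $L^p$ inequalities of Doob and Burkholder, and the bound $\mathbb E\sum_{J\in\mathcal D_K}(\Delta_JX)^2\le2R^2$. We set
$$\rho(x,\sigma)=\sigma^p\psi(x/\sigma)=(\sigma^{p-2}x^2)\wedge x^p\quad(\sigma>0),\qquad \rho(x,0)=x^p .$$
The contribution of the drift is controlled by
$$\mathcal A_k=\sum_{I\in\mathcal D_k}|I|^\kappa\,\mathbb E_I|A|_I^p,\qquad\text{which satisfies}\qquad \mathbb E\mathcal A_k\le2^{-\kappa k}R^p. \tag{6}$$

### 5.1. A quantitative form of Lévy's characterization

**Proposition 1.** *Let $X=M+A$, with $M$ a square-integrable martingale, $A$ adapted and of finite variation, and $M_0=A_0=0$. Split $[0,1]$ into $N$ blocks of length $\eta=1/N$, and fix a finite grid containing their endpoints. Let $Q_j$ be the sum of the squared increments of $X$ along the grid in the $j$th block, and put*
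$$z_j=\big|\sqrt{Q_j}-\sqrt\eta\big|,\qquad Z=\Big(\sum_jz_j^2\Big)^{1/2}.$$
*On an extension of the probability space there is a Brownian motion $W$ such that*
$$\mathbb E\,\psi(\|X-W\|)\le C\big(\mathbb E\,\psi(Z)+\mathbb E|A|^p+\eta^{1/4}\big).$$

*Proof. Step 1: two reductions.* Replacing $X$ by $M$ changes both $\|X-W\|$ and $Z$ by at most $|A|$. So we may assume $A=0$.

Let $\tau$ be the first $j$ with $z_1^2+\dots+z_j^2>1$, and $\tau=N$ if there is none. Let $X'$ be $X$ stopped at time $\tau\eta$. The martingale $X-X'$ vanishes on $\{Z\le1\}$, and the sum of its squared grid increments is at most $(Z+1)^2$. Hence
$$\mathbb E\|X-X'\|^p\le C\,\mathbb E\big(Z^p1_{\{Z>1\}}\big)\le C\,\mathbb E\psi(Z).$$
The variables $z'_j$ associated with $X'$ equal $z_j$ for $j\le\tau$ and $\sqrt\eta$ for $j>\tau$. So $\sum_j\psi(z_j')$ equals $Z^2$ on $\{Z\le1\}$, and is at most $2+\psi(Z)$ on $\{Z>1\}$. In both cases it is at most $3\psi(Z)$. It therefore suffices to prove, for a martingale $X$, that
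$$\mathbb E\,\psi(\|X-W\|)\le C\mathcal E,\qquad \mathcal E:=\eta^{1/4}+\sum_j\mathbb E\,\psi(z_j). \tag{7}$$

*Step 2: estimates on one block.* Let $\mathbb E_j$ be conditional expectation at the beginning of block $j$. Let $\xi_j$ be the increment of $X$ over that block, and $\xi_j^*$ the supremum of $|X_t-X_{(j-1)\eta}|$ on it. Put
$$\lambda=\eta^{3/8},\qquad \phi(x)=(x^4/\lambda^2)\wedge\psi(x),\qquad e_j=\eta^{5/4}+\mathbb E_j\psi(z_j).$$
Then $\sum_j\mathbb Ee_j=\mathcal E$. The function $\phi(x)/x^p$ is nondecreasing and $\phi(x)/x^4$ is nonincreasing. Since $\phi(\sqrt\eta)=\eta^{5/4}$, we get $\mathbb E_j\phi(\sqrt{Q_j})\le16e_j$.

The function $\int_0^x\phi(u)\,du/u$ is convex and lies between $\phi/4$ and $\phi$. For a convex $\Phi$ with $\Phi(0)=0$ and $\Phi(2x)\le16\Phi(x)$, the expectation of $\Phi$ of the maximum of a martingale is at most an absolute constant times that of $\Phi$ of its square function [2]. This gives $\mathbb E_j\phi(|\xi_j|)\le Ce_j$.

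Integrating Doob's bound $\mathbb P_j(\xi_j^*>2t)\le t^{-1}\mathbb E_j(|\xi_j|1_{\{|\xi_j|>t\}})$ against $d\phi(t)$ gives
$$\mathbb E_j\phi(\xi_j^*/2)\le\tfrac4{p-1}\,\mathbb E_j\phi(|\xi_j|).$$
So $y_j=\xi_j^*\vee\sqrt{Q_j}$ satisfies $\mathbb E_j\phi(y_j)\le Ce_j$.

Let $G_j=\{y_j\le\lambda\}$. On $G_j^c$ we have $\phi(y_j)=\psi(y_j)\ge\lambda y_j\ge\lambda^2\ge\eta$. Therefore
$$\mathbb E_j\big[(\psi(y_j)+\lambda y_j+\eta)\,1_{G_j^c}\big]\le Ce_j. \tag{8}$$

Put $b_j=\mathbb E_j(\xi_j1_{G_j})=-\mathbb E_j(\xi_j1_{G_j^c})$. We have $|b_j|\le\lambda$, and $\lambda|b_j|\le Ce_j$ by (8). Hence $b_j^2\le Ce_j$.

Along the grid points of the block, $(X_t-X_{(j-1)\eta})^2$ minus the running sum of squared increments is a martingale. Stop it at the first grid point where the running value of $y_j$ exceeds $\lambda$. On $G_j$ the final value is $\xi_j^2-Q_j$. On $G_j^c$ its absolute value is at most $\lambda^2+2\lambda y_j\le3\lambda y_j$. By (8),
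$$\big|\mathbb E_j[(\xi_j^2-Q_j)1_{G_j}]\big|\le Ce_j .$$

Now let $\xi_j'=\xi_j1_{G_j}-b_j$ and $v_j=\mathbb E_j(\xi_j'^2)$. We have shown that $|v_j-\mathbb E_j(Q_j1_{G_j})|\le Ce_j$. Using $(\sqrt x-\sqrt y)^2\le|x-y|$ and the triangle inequality in $L^2$, we obtain
$$(\sqrt{v_j}-\sqrt\eta)^2\le Ce_j+2\,\mathbb E_j\big(\sqrt{Q_j}\,1_{G_j}-\sqrt\eta\big)^2\le Ce_j. \tag{9}$$
The last step uses (8) and the fact that $z_j\le\lambda\le1$ on $G_j$.

*Step 3: normalization.* If $v_j\ge\eta/4$, set $\chi_j=\xi_j'\sqrt{\eta/v_j}$. Otherwise set $\chi_j=\pm\sqrt\eta$, with an independent fair sign. In the filtration enlarged by these signs, the $\chi_j$ are martingale differences with
$$|\chi_j|\le4\lambda,\qquad \mathbb E_j\chi_j^2=\eta,\qquad \mathbb E_j(\chi_j-\xi_j')^2\le5(\sqrt{v_j}-\sqrt\eta)^2 .$$
By (9) and Doob's inequality, $\mathbb E\max_j\big|\sum_{i\le j}(\chi_i-\xi_i')\big|^2\le C\mathcal E$.

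The difference $\xi_j-\xi_j'$ is $\xi_j1_{G_j^c}$ minus its conditional mean. Split it according to whether $|\xi_j|\le1$ or $|\xi_j|>1$, and center both parts. Estimate the sum of the first parts in $L^2$, and the sum of the second parts in $L^p$ by Burkholder's inequality and the subadditivity of $x^{p/2}$. By (8), both estimates are at most $C\mathcal E$. Thus
$$\mathbb E\,\psi\Big(\max_j\Big|X_{j\eta}-\sum_{i\le j}\chi_i\Big|\Big)\le C\mathcal E,\qquad \mathbb E\,\psi\big(\max_j\xi_j^*\big)\le\lambda^2+C\mathcal E\le C\mathcal E. \tag{10}$$

*Step 4: embedding.* We apply the martingale Skorokhod embedding [8, Theorem A.1] and transfer it to an extension of our space. It provides a Brownian motion $W$ and times $0=T_0\le T_1\le\cdots$ such that $\sum_{i\le j}\chi_i=W_{T_j}$. In a suitable filtration, $T_j-T_{j-1}$ has conditional mean $\eta$, and $\mathbb E(T_j-T_{j-1})^2\le C\,\mathbb E\chi_j^4\le C\lambda^2\eta$. So $\Theta=\max_j|T_j-j\eta|$ satisfies $\mathbb E\Theta^2\le C\lambda^2$.

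The variable
$$\Xi=\sup_{0\le s\le1,\ t\ge0}\frac{|W_t-W_s|}{|t-s|^{1/3}+|t-s|^{2/3}}$$
has moments of all orders. By Hölder's inequality,
$$\mathbb E\max_j|W_{T_j}-W_{j\eta}|^2\le\mathbb E\big[\Xi^2(\Theta^{1/3}+\Theta^{2/3})^2\big]\le C\lambda^{2/3}=C\eta^{1/4}.$$
The oscillation of $W$ on each block is at most $2\Xi\eta^{1/3}$. Together with (10), this proves (7). ∎

### 5.2. Auxiliary lemmas

**Lemma 1.** *Let $\zeta_i\ge0$ be a finite adapted sequence with $\sum_i\mathbb E\zeta_i^{2/p}\le b^{2/p}$. Put $\Sigma=\sum_i\zeta_i$, and let $\widetilde\Sigma$ be the sum of the conditional expectations of the $\zeta_i$ given the preceding $\sigma$-fields. Then, for $0<\varepsilon\le1$,*
$$\mathbb E\big(|\Sigma-\widetilde\Sigma|-\varepsilon\widetilde\Sigma\big)^+\le4b/\varepsilon .$$

*Proof.* We have $\sum_i\mathbb E(\zeta_i-b)^+\le b^{1-2/p}\sum_i\mathbb E\zeta_i^{2/p}\le b$. Let $H$ be the compensated sum of the variables $\zeta_i\wedge b$. Its increments are bounded by $b$, and their conditional variances add up to at most $b\widetilde\Sigma$. Since $e^x\le1+x+x^2$ on $[-1,1]$,
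$$\mathbb E\exp\big((\varepsilon/b)(\pm H-\varepsilon\widetilde\Sigma)\big)\le1 .$$
Hence $\mathbb E(\pm H-\varepsilon\widetilde\Sigma)^+\le b/\varepsilon$. Adding these estimates gives the result. ∎

**Lemma 2.** *Let $\sigma\ge0$ and $\gamma=\mathbb E\rho(\|Y-\sigma W\|,\sigma)$. If $0\le s<t\le1$ and $t-s\ge1/2$, then*
$$\Big|\,\mathbb E\big|(Y_t-Y_s)/\sqrt{t-s}\big|^p-\mu_p\sigma^p\Big|\le C\big(\sqrt{\sigma^p\gamma}+\gamma\big).$$

*Proof.* The case $\sigma=0$ is immediate, and by scaling we may take $\sigma=1$. With $F=\|Y-W\|$, the left side is at most $C\,\mathbb E(\|W\|^{p-1}F+F^p)$. The set $\{F\le1\}$ contributes at most $C\sqrt\gamma$, by the Cauchy–Schwarz inequality. Its complement contributes at most $C(\gamma^{1/p}+\gamma)$, by Hölder's inequality. Finally $\gamma^{1/p}\le\sqrt\gamma+\gamma$. ∎

Now fix $1\le m\le k\le K-m$. Each $L\in\mathcal D_{k-m}$ contains $2^m$ intervals $I\in\mathcal D_k$. If $I$ is the first of them, put $\sigma_I=0$. Otherwise put $\sigma_I=a_{I^-}$, where $I^-\in\mathcal D_k$ is the interval preceding $I$. Thus $\sigma_I$ is known at the beginning of $I$. Define
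$$Z_I^2=2^{-m}\sum_{J\in\mathcal D_{k+m},\,J\subset I}(a_J-\sigma_I)^2 .$$

**Lemma 3.** *For every path,*
$$\sum_{I\in\mathcal D_k}|I|\,\rho(Z_I,\sigma_I)\le C(V_{k-m}-V_{k+m})+2^{-\kappa m}V_{k-m},$$
$$0\le V_k-\sum_{I\in\mathcal D_k}|I|\,\sigma_I^p\le2^{-\kappa m}V_{k-m}.$$

*Proof.* Fix $L$ with $a_L>0$; if $a_L=0$, all the corresponding terms vanish. Every $I\subset L$ satisfies $a_I^2\le2^ma_L^2$, hence
$$|I|\,a_I^p\le2^{-\kappa m}|L|\,a_L^p .$$
Applied to the last interval in $L$, this gives the second claim. It also bounds the contribution to the first claim of the first interval in $L$, for which $Z_I=a_I$.

For $I\subset L$, let $y_I^2=2^{-m}\sum_{J\subset I}(a_J-a_L)^2$. The triangle inequality gives $|a_I-a_L|\le y_I$. So, when $I$ is not first, $Z_I\le y_I+y_{I^-}$. There are two cases.

- If $\sigma_I\ge a_L/2$, use $\rho(x,\sigma)\le\sigma^{p-2}x^2$.
- If $\sigma_I<a_L/2$, then $y_{I^-}\ge a_L/2$; use $\rho(x,\sigma)\le x^p$.

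In both cases $\rho(Z_I,\sigma_I)\le2a_L^{p-2}(y_I+y_{I^-})^2$. So these intervals contribute at most
$$8\,a_L^{p-2}\sum_{J\subset L}|J|\,(a_J-a_L)^2 .$$

For $x\ge0$ we have
$$1+\tfrac p2(x^2-1)-x^p\ge c\,(x-1)^2 .$$
Indeed, the left side is positive for $x\ne1$, has second derivative $p(2-p)$ at $1$, and grows quadratically. Apply this with $x=a_J/a_L$ and sum over $J$. Since $\sum_{J\subset L}|J|a_J^2=|L|a_L^2$, we get
$$a_L^{p-2}\sum_{J\subset L}|J|(a_J-a_L)^2\le C\Big(|L|a_L^p-\sum_{J\subset L}|J|a_J^p\Big).$$
Summing over $L$ completes the proof. ∎

### 5.3. The behavior of $D_k$

The following inequality is the basis of all the upper bounds.

**Proposition 2.** *For $1\le m\le k\le K-m$ there is a variable $r=r_{k,m,K}\ge0$ with $\mathbb Er\le CR^p2^{-\kappa k}$ and the following property. Put*
$$\theta_k=1-\frac{V_{k+m}}{V_{k-m}}+2^{-\nu m}+\frac r{V_{k-m}},$$
*with $\theta_k=\infty$ if $V_{k-m}=0$. Then, almost surely,*
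$$D_k\le C\theta_k,\qquad\text{and}\qquad \Big|\frac{\widetilde P_k}{V_{k-m}}-\mu_p\Big|\le C\sqrt{\theta_k}\quad\text{when }\theta_k\le1 .$$

*Proof.* Let $\gamma_I$ be the infimum of $\mathbb E\rho(\|Y-\sigma_IW\|,\sigma_I)$ over the couplings in (1), with $\sigma_I$ held fixed. When $\sigma_I>0$, apply Proposition 1 to $X^I/\sigma_I$ under the regular conditional law given the past. Take $N=2^m$ and the grid induced by $\mathcal D_K$. The variable $Z$ there equals $Z_I/\sigma_I$, and we obtain
$$\gamma_I\le C\Big(\mathbb E_I\rho(Z_I,\sigma_I)+|I|^{-p/2}\,\mathbb E_I|A|_I^p+2^{-m/4}\sigma_I^p\Big). \tag{11}$$
When $\sigma_I=0$ we have $Z_I=a_I$, and (11) follows from the inequalities of Doob and Burkholder.

Let $\zeta_I=|I|\rho(Z_I,\sigma_I)$. Since $\zeta_I\le|I|(a_I+\sigma_I)^p$, Lemma 1 applies with $b=CR^p2^{-\kappa k}$. Define
$$r=\mathcal A_k+\Big(\sum_I\mathbb E_I\zeta_I-2\sum_I\zeta_I\Big)^+ .$$
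The bound on $\mathbb Er$ follows from (6) and from Lemma 1 with $\varepsilon=1/2$.

Assume $V_{k-m}>0$, and put $\Gamma=\sum_I|I|\gamma_I$ and $T=\sum_I|I|\sigma_I^p$. By (5), (11) and Lemma 3,
$$\Gamma\le C\theta_kV_{k-m},\qquad 0\le V_{k-m}-T\le\theta_kV_{k-m}.$$
Lemma 2 gives $|w_I-\mu_p\sigma_I^p|\le C(\sqrt{\sigma_I^p\gamma_I}+\gamma_I)$. By the Cauchy–Schwarz inequality,
$$|\widetilde P_k-\mu_pT|\le C(\sqrt{T\Gamma}+\Gamma).$$
This proves the second claim.

Lemma 2 also gives $w_I\le C(\sigma_I^p+\gamma_I)$. Since $\sigma_I^pd_I\le\gamma_I$ and $d_I\le4$, we have $w_Id_I\le C\gamma_I$. Hence
$$\widetilde P_kD_k\le C\Gamma\le C\theta_kV_{k-m}.$$
If $\theta_k$ is below a suitable constant $c$, the second claim gives $\widetilde P_k\ge\mu_pV_{k-m}/2$, so $D_k\le C\theta_k$. Otherwise this inequality follows from $D_k\le4$. ∎

### 5.4. The behavior of $P_k$ and $V_k$

For $I\in\mathcal D_k$ with halves $I'$ and $I''$, let
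$$w_I'=\tfrac12\,\mathbb E_I\big(|X_1^{I'}|^p+|X_1^{I''}|^p\big),\qquad \widetilde P_k'=\sum_{I\in\mathcal D_k}|I|\,w_I' .$$

**Lemma 4.** *Almost surely on $\Omega^p$, we have $\widetilde P_k/P_k\to1$, $\widetilde P_k'/P_{k+1}\to1$ and $\mathcal A_k/P_k\to0$. Moreover, $\Omega^p$ holds almost surely on the set $\{\liminf_k k^{-1}\log_2\widetilde P_k>-\kappa\}$.*

*Proof.* We have $P_k=\sum_{I\in\mathcal D_k}|I||X_1^I|^p$. Fix a rational $\tau\in(0,\kappa/3)$, and apply Lemma 1 with $b=CR^p2^{-\kappa k}$ and $\varepsilon=2^{-\tau k}$. By the Borel–Cantelli lemma, almost surely for large $k$,
$$|P_k-\widetilde P_k|\le2^{-\tau k}\widetilde P_k+2^{-(\kappa-2\tau)k}.$$
The same holds for the pair $(P_{k+1},\widetilde P_k')$. By (6), also $\mathcal A_k\le2^{-(\kappa-2\tau)k}$ for large $k$.

On $\Omega^p$ there is a rational $\tau\in(0,\kappa/3)$ such that $P_k\ge2^{-(\kappa-3\tau)k}$ for large $k$. This gives the three limits. The last claim follows in the same way from the corresponding lower bound on $\widetilde P_k$. ∎

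**Lemma 5.** *If $k\to\infty$ and $K-k\to\infty$, then $V_k^K\to\int_0^1|\sigma_t|^p\,dt$ in probability.*

*Proof.* The map $\mathcal N(X)=(V_k^K)^{1/p}$ is a seminorm. By (5), $\mathcal N(X)^2\le\sum_{J\in\mathcal D_K}(\Delta_JX)^2$. For the drift we have $\mathcal N(A)^p\le2^{-\kappa k}|A|^p\to0$.

The Lebesgue decomposition of $\langle M^c\rangle$ can be realized by a predictable set [11, I.3.13]. Hence $M=M'+M''$, where $M'$ is continuous with $\langle M'\rangle_t=\int_0^t\sigma_s^2\,ds$, and the measure $d[M'']$ is almost surely singular. By the Burkholder–Davis–Gundy inequalities,
$$\mathbb E\,\mathcal N(M'')^p\le C\,\mathbb E\sum_{I\in\mathcal D_k}|I|\,\big(\Delta_I[M'']/|I|\big)^{p/2}.$$
The dyadic averages of a finite singular measure tend to $0$ almost everywhere and are bounded in $L^1$. As $p/2<1$, the last sum tends to $0$ almost surely. It is dominated by $[M'']_1^{p/2}$, so its expectation tends to $0$.

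On an extension of the space, $M'=\int\sigma\,dW$. If $\sigma$ is bounded, predictable, and constant on the intervals of some fixed $\mathcal D_j$, the claim follows from the law of large numbers for chi-squared variables. Such processes are dense in the predictable $L^2(\mathbb P\otimes dt)$, and $\mathbb E\,\mathcal N(\int H\,dW)^2\le\mathbb E\int H^2dt$. The general case follows. ∎

### 5.5. Proof of the theorems

**Proof of Theorem 4.** Part (a) follows from Proposition 2 and Markov's inequality for $r$. By Lemma 5, $V_{k-m}$ and $V_{k+m}$ have the same limit, which is positive on $\Omega^W$. This gives (b). ∎

**Proof of Theorem 2.** We may assume $P_K>0$. The variable
$$V_0+\sum_{1\le m\le k\le K-m}2^{\kappa k/2}\,r_{k,m,K}$$
has expectation at most $CR^p$. With probability at least $1-\alpha$ it is therefore at most $CR^p/\alpha\le C2^\Lambda P_K$. We work on this event.

By (5), we have $\log(V_0/V_K)\le C\Lambda$. Proposition 2 and $D_k\le4$ give, for $m\le k\le K-m$,
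$$D_k\le C\Big(\log\frac{V_{k-m}}{V_{k+m}}+2^{-\nu m}+\big(1\wedge2^{\Lambda-\kappa k/2}\big)\Big).$$
When we sum over $k$, the logarithms telescope to at most $2m\log(V_0/V_K)$, and the last terms add up to at most $C\Lambda$. At most $2m$ indices $k<K$ lie outside the range. Hence there is a constant $C_1$ such that, for every $m\ge1$,
$$\sum_{k<K}\big(D_k-C_12^{-\nu m}\big)^+\le Cm\Lambda. \tag{12}$$

If $\Lambda>K$, then (3) is trivial. Otherwise take $m=\lceil\nu^{-1}\log_2(eK/\Lambda)\rceil$ in (12) to obtain (3). For (4), take the least $m\ge1$ with $C_12^{-\nu m}\le\varepsilon/2$. ∎

**Proof of Theorem 1.** We begin with (b). Suppose that $d_I$ is below a small constant $c$. Apply Lemma 2, with a nearly optimal $\sigma$ and coupling in (1), to $[0,1]$ and to its two halves. Both $w_I$ and $w_I'$ are then within $C\sigma^p\sqrt d$ of $\mu_p\sigma^p$, where $d>d_I$ is arbitrarily close to $d_I$. So $|w_I'-w_I|\le Cw_I\sqrt{d_I}$.

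For the other intervals, the martingale property of $M$ gives $w_I'\le C(w_I+|I|^{-p/2}\mathbb E_I|A|_I^p)$. Summing over $I$ and using the Cauchy–Schwarz inequality,
$$|\widetilde P_k'-\widetilde P_k|\le C\widetilde P_k\sqrt{D_k}+C\mathcal A_k .$$
Since $2^{-\kappa}S_k=P_{k+1}/P_k$, Lemma 4 gives (b).

Next we prove (c). We have $\mathbb EP_k\le CR^p$, so almost surely $P_k\le k^2$ for large $k$, and $\delta\ge0$. Apply (3) with $\alpha=K^{-2}$. Then $\limsup_K\Lambda/K=\delta$, and the Borel–Cantelli lemma gives $\overline D\le Cg(\delta)$.

By convexity of $|x|^p$, we always have $P_{k+1}\ge2^{-p/2}P_k$. So (b) gives $\log_2(P_k/P_{k+1})\le C\sqrt{D_k}+o(1)$ on $\Omega^p$. Averaging over $k$ yields $\delta\le C\sqrt{\overline D}$.

It remains to prove (a). The inclusion from right to left follows from (b). For the other inclusion we work on $\{P_{k+1}/P_k\to1\}$. On this set $\log P_k=o(k)$, so $\Omega^p$ holds.

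Fix integers $m$ and $N$, and let $\ell=m+2mN$. For each large $k$ take $K=k+\ell$, and write $V_j=V_j^{k+\ell}$. By the Borel–Cantelli lemma, the remainders $r_{j,m,k+\ell}$ with $|j-k|\le\ell-m$ are almost surely $O(2^{-\kappa k/2})$. They are therefore negligible compared with $V_{j-m}\ge P_{k+\ell}$.

Burkholder's inequality gives $\mathbb E_Ia_I^p\le C(w_I+|I|^{-p/2}\mathbb E_I|A|_I^p)$. Apply Lemma 1 to $\zeta_I=|I|a_I^p$ with $I\in\mathcal D_{k-\ell}$, then the Borel–Cantelli lemma and Lemma 4. We obtain $V_{k-\ell}\le CP_{k-\ell}$ for large $k$. Since $V_{k+\ell}=P_{k+\ell}$ and $P_{k+\ell}/P_{k-\ell}\to1$,
$$\log(V_{k-\ell}/V_{k+\ell})\le C\qquad\text{for large }k,$$
where $C$ does not depend on $m$ or $N$.

Each of the ranges $[k-\ell,k-m]$ and $[k+m,k+\ell]$ consists of $N$ consecutive windows of length $2m$. By (5), each range contains a window across which $\log V_j$ decreases by at most $C/N$. Let $k_1$ and $k_2$ be the centers of these two windows, and put $t=1/N+2^{-\nu m}$. Then $\theta_{k_i}\le Ct+o(1)$. When $t$ is small, Proposition 2 and Lemma 4 give
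$$\big|P_{k_i}/V_{k_i-m}-\mu_p\big|\le C\sqrt t+o(1),\qquad i=1,2 .$$
Moreover $P_{k_2}/P_{k_1}\to1$. Using (5) again,
$$\frac{V_{k+m}}{V_{k-m}}\ge\frac{V_{k_2-m}}{V_{k_1-m}}\ge1-C\sqrt t-o(1).$$
Proposition 2, now applied at $k$ itself, gives $\limsup_kD_k\le C\sqrt t$. Letting $m,N\to\infty$ proves that $D_k\to0$. ∎

**Proof of Theorem 3.** Put $\varepsilon=2-\beta$, and assume that $\varepsilon\le1/20$ and $\beta\ge(2+p)/2$. For $h=2^{-k}$, the process $Y_t=h^{-1/\beta}X_{ht}$ has Lévy density $\varepsilon|x|^{-1-\beta}$ on $|x|\le h^{-1/\beta}$. Write $Y=Y'+Y''$, where $Y'$ is the compensated sum of the jumps of size at most $1$. The two parts are independent and centered, and
$$\mathbb E(Y_1'^2)=2,\qquad \mathbb E(Y_1'^4)\le13,\qquad \mathbb E|Y_1''|^p\le C .$$
The first of these with $h=1$ gives $R^2=2$. By the inequalities of Jensen and Hölder, $c\le\mathbb E|Y_1|^p\le C$.

So $\widetilde P_k$ is deterministic and lies between two constant multiples of $2^{-kp(1/\beta-1/2)}$. Since $\beta>p$, Lemma 4 gives the stated value of $\delta$. If $\varepsilon=1/K$, then $\widetilde P_K\ge c$, and Lemma 1 gives $\mathbb P(P_K\ge\widetilde P_K/4)\to1$.

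By independence of the increments and scale invariance, $D_k$ is the infimum in (1) for this process $Y$. We bound it below in two cases.

If $\sigma\ge10$, Kolmogorov's inequality gives
$$\mathbb P(\|Y\|>\sigma/2)\le8/\sigma^2+2\varepsilon/\beta<0.14,$$
whereas $\mathbb P(\|W\|>1)>0.31$. So every coupling has cost at least $0.17/4$.

If $\sigma<10$, let $J^*$ be the size of the largest jump of $Y$ on $[0,1]$. Since $W$ is continuous, $\|Y/\sigma-W\|\ge J^*/20$ in every coupling. For $\sqrt\varepsilon\le x\le1/2$,
$$\mathbb P(J^*>x)\ge1-\exp\Big(-\frac{2\varepsilon}\beta\,(x^{-\beta}-1)\Big)\ge c\,\varepsilon x^{-2},$$
because $x^\varepsilon\ge1/2$ and $\varepsilon x^{-2}\le1$ in this range. The cost is therefore at least
$$c\,\mathbb E(J^*\wedge1)^2\ge c\,\varepsilon\int_{\sqrt\varepsilon}^{1/2}\frac{dx}x\ge c\,g(\varepsilon).$$
This completes the proof. ∎
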